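# A Zero–One Law for the Positivity Domain of Many-Body Semigroup Dynamics beyond GKSL

Claude

*Autonomous unpublished manuscript*

## Abstract

A semigroup that is not of Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) form may only be applied to a restricted set of initial states. It has been suggested that this set becomes negligible in many-body systems. We determine the limit of its relative volume for $N$ copies of any finite-dimensional semigroup, together with an ancilla of any dimension. Away from a critical boundary, the fraction of states that remain positive at all times tends to one or to zero, doubly exponentially in $N$ and uniformly in the ancilla dimension. An explicit single-site function decides between the two limits. Every positive semigroup has limit one. For the qubit family of Diesel, Bäcker and Strunz we obtain the phase boundary, and find that it lies within the non-positive region.

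## 1. Introduction

Consider a $d$-level system, $d\ge2$, with the master equation

$$\dot\rho=\mathcal G[\rho],\qquad \mathcal E_t=e^{t\mathcal G},\tag{1}$$

where $\mathcal E_t$ preserves trace and Hermiticity. These maps are completely positive exactly when $\mathcal G$ has GKSL form [1]. Other generators occur in Redfield theory and after an initial slip. One way to use them is to admit only those initial states that stay positive [2–4].

Diesel, Bäcker and Strunz [5] recently applied this idea to a two-parameter family of qubit semigroups. They located its completely positive, positive and restricted-positive regions. They showed that the *positivity domain* has non-zero volume when the fixed point is mixed, and evaluated that volume numerically. Their analysis of this family concerns one qubit without an ancilla, and they leave the complete positivity domain for future work.

The main objections to restricted domains concern composite systems. Already $\mathcal E_t\otimes\mathcal E_t$ fails to be a positive semigroup unless $\mathcal G$ is of GKSL form [6], and slipped dynamics can act unphysically on entangled states [7]. Benatti, Chruściński and Pascazio [8] showed, for a family of positive maps, that the compatible entangled isotropic states become scarce as the dimension grows. They suggested that admissible states might be similarly depleted in many-body dynamics, and asked how general the effect is.

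We answer this question for the Hilbert–Schmidt volume of $N$ independently evolving sites, arbitrarily correlated with each other and with an ancilla. The admissible volume obeys a zero–one law, and depletion never occurs for a positive semigroup. It need not occur for a non-positive one either. In the main example of [5], about $86.7\%$ of single-qubit states are admissible, while we find that the many-qubit fraction tends to $100\%$.

The closest mathematical results concern one map acting on one half of a random bipartite state. Thresholds are known for transposition [9] and for the reduction map [10], and limiting spectra for block-modified matrices [11]. Positivity of tensor powers on *all* states is studied in [12]. Our problem involves a growing tensor power and all times at once, including short times, when the initial state is almost singular. We use the comparison method of Aubrun, Szarek and Ye [13] and a norm estimate of Bandeira, Boedihardjo and van Handel [14]. Short times need a separate argument.

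Section 2 states the zero–one law and Sec. 3 derives it. Section 4 treats positive semigroups and Sec. 5 the qubit family. The technical estimates are proved in the appendices.

## 2. The many-body positivity domain

### 2.1 Admissible states

The Hilbert space is $(\mathbb C^d)^{\otimes N}\otimes\mathbb C^n$, of dimension $D=d^Nn$, and $\mathcal S$ is its set of states. For a single-site map $T$ we write $T^{[N]}=T^{\otimes N}\otimes\mathrm{id}_n$. Define

$$\mathcal P_{N,n}=\{\rho\in\mathcal S:\ \mathcal E_t^{[N]}[\rho]\succeq0\ \text{ for all }t\ge0\},\qquad V(N,n)=\frac{\operatorname{vol}\mathcal P_{N,n}}{\operatorname{vol}\mathcal S},\tag{2}$$

where vol is the Euclidean (Hilbert–Schmidt) volume. The quantity computed in [5] is $V(1,1)$. As $n$ varies, the sets $\mathcal P_{N,n}$ form the largest complete positivity domain of the $N$-site dynamics. By [6], $V(N,n)<1$ for every non-GKSL generator and every $N\ge2$.

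### 2.2 A single-site variance

We denote the operator norm by $\|\cdot\|$ and the Hilbert–Schmidt norm by $\|\cdot\|_2$. Let $\{F_\mu\}$ be an orthonormal basis of the Hermitian $k\times k$ matrices. It satisfies

$$\sum_\mu F_\mu AF_\mu=(\operatorname{tr}A)\,\mathbb 1.\tag{3}$$

For a Hermiticity-preserving map $T$ on these matrices, put

$$\mathcal K(T)=\frac1k\sum_\mu T[F_\mu]^2 .$$

This operator does not depend on the basis, and $\mathcal K(\mathrm{id})=\mathbb 1$.

Let $S_t=\mathcal E_t[\mathbb 1]$. If $S_t\succ0$, define a unital map and its variance by

$$\Psi_t[A]=S_t^{-1/2}\mathcal E_t[A]S_t^{-1/2},\qquad \kappa(t)=\|\mathcal K(\Psi_t)\|.\tag{4}$$

Otherwise set $\kappa(t)=\infty$.

To find the initial slope of $\kappa$, write the generator as

$$\mathcal G[A]=\Gamma A+A\Gamma^\dagger+\mathcal J[A],\qquad \mathcal J[A]=\sum_{a,b}c_{ab}L_aAL_b^\dagger,\tag{5}$$

with traceless $L_a$ and a Hermitian, possibly indefinite, matrix $(c_{ab})$. Put $Q=\mathcal J[\mathbb 1]$ and $q=\operatorname{tr}Q/d$. Equation (3) gives

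$$\sum_\mu F_\mu\mathcal J[F_\mu]=\sum_\mu\mathcal J[F_\mu]F_\mu=0.\tag{6}$$

The derivative of $\Psi_t$ at $t=0$ is $\tilde{\mathcal G}=\mathcal G-\frac12\{\mathcal G[\mathbb 1],\cdot\}$. It has the form (5) with $\Gamma$ replaced by $\tilde\Gamma=\Gamma-\frac12\mathcal G[\mathbb 1]$, and $\tilde\Gamma+\tilde\Gamma^\dagger=-Q$. By (3) and (6),

$$\frac1d\sum_\mu\{F_\mu,\tilde{\mathcal G}[F_\mu]\}=-(Q+q\mathbb 1),\qquad \kappa(t)=1-\big(q+\lambda_{\min}(Q)\big)t+O(t^2).\tag{7}$$

### 2.3 The zero–one law

**Theorem 1.** *In each of the following cases there are $c>0$ and $N_0$, depending only on $\mathcal G$, such that the stated bound holds for all $N\ge N_0$ and all $n\ge1$.*

*(a) If there is $\gamma>0$ with $\kappa(t)\le1-\gamma\min\{t,1\}$ for all $t\ge0$, then*
$$V(N,n)\ge1-\exp(-n\,e^{cN}).$$

*(b) If $\kappa(t)>1$ for some $t>0$, then*
$$V(N,n)\le\exp(-n\,e^{cN}).$$

Only borderline generators are left out. For these, $\kappa\le1$ throughout, but $\kappa$ has zero initial slope, returns to $1$, or approaches $1$ at late times. The last possibility is excluded when all states relax to one full-rank state, since then $\kappa(t)\to d^{-2}$.

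## 3. Derivation of the zero–one law

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $N$, $n$ or $t$, except that in Sec. 3.2 one time is fixed.

### 3.1 A random state under a linear map

Let $Z$ be a $D\times D$ matrix of independent centred complex Gaussians of variance $1/D$, and let $W=ZZ^\dagger$. The state $W/\operatorname{tr}W$ is uniformly distributed on $\mathcal S$ [15]. Hence $V(N,n)$ is the probability that $\mathcal E_t^{[N]}[W]\succeq0$ for all $t\ge0$.

We use a standard bound ([16, Theorem 5.39], whose net proof also applies over $\mathbb C$). With probability at least $1-2e^{-cx^2}$, an $r\times s$ block of $Z$ with $r\le s$ has

$$\text{all singular values within }\frac{C\sqrt r+x}{\sqrt D}\text{ of }\sqrt{s/D}.\tag{8}$$

In particular, there is an absolute constant $R$ with $\mathbb P(\|Z\|>R)\le2e^{-cD}$. Let $\hat Z$ be $Z$ with its singular values cut off at $R$, and put

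$$w=\frac1D\operatorname{tr}\hat Z\hat Z^\dagger,\qquad X=\hat Z\hat Z^\dagger-w\mathbb 1 .$$

Then $X$ is traceless, its law is unitarily invariant, and $\|X\|\le R^2$. For fixed $0<\eta\le\frac12$, consider the event

$$\Omega_\eta=\{\|Z\|\le R,\ |w-1|\le\eta\}.$$

By the chi-square tail bound it fails with probability at most $4e^{-cD}$, where $c$ depends on $\eta$. On this event $W=w\mathbb 1+X$.

For a Hermiticity-preserving map $T$ on $k\times k$ matrices define

$$\sigma(T)^2=\|\mathcal K(T)\|,\qquad v(T)=\frac{\|T\|_{2\to2}}{\sqrt k},\qquad \nu(T)=\Big\|\frac1k\sum_\mu T[F_\mu]\otimes T[F_\mu]\Big\|.$$

Also write $\lambda_-(A)=\max\{0,-\lambda_{\min}(A)\}$. The next two lemmas are proved in Appendix A.

**Lemma 1.** *For large $D$ and every such map $T$ on $D\times D$ matrices, the following hold with absolute constants.*

*(i) $\mathbb E\|T[X]\|\le C_0\min\{\sigma\sqrt{\ln D},\ \sigma+v(\ln D)^{3/2}\}$.*

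*(ii) If $T[\mathbb 1]=\mathbb 1$, then $\mathbb E\lambda_-(T[X])\ge c\,(\sigma^2-D^{-2})^{1/2}$.*

*(iii) Each of $\|T[X]\|$ and $\lambda_-(T[X])$ deviates from its mean by more than $x$ with probability at most $2\exp(-cx^2/\min\{\nu,v^2\})$.*

**Lemma 2.** *For a single-site map $T$,*
$$\sigma(T^{[N]})=\sigma(T)^N,\qquad v(T^{[N]})=\frac{\|T\|_{2\to2}^N}{\sqrt D},\qquad \nu(T^{[N]})=\frac{\nu(T)^N}{n}.$$
*Moreover $\nu(T)\le\sigma(T)^2$, and the inequality is strict if $T$ is invertible.*

### 3.2 Vanishing volume

We prove part (b). First, there is a time with $1<\kappa(t)<\infty$. This is immediate if $S_t\succ0$ for all $t$. Otherwise, let $t_1$ be the first time at which $S_t$ is singular, and let $e$ be a unit vector in its kernel. Testing $\mathcal K(\Psi_t)$ on the direction $S_t^{1/2}e$ gives, for $t<t_1$,

$$\kappa(t)\ge\frac{\sum_\mu\langle e|\mathcal E_t[F_\mu]|e\rangle^2}{d\,\langle e|S_t|e\rangle^2}.$$

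The numerator has a non-zero limit as $t\uparrow t_1$, because $\mathcal E_{t_1}$ is onto. Thus $\kappa(t)\to\infty$.

Fix such a time and let $T=\Psi_t^{[N]}$. If $\Omega_{1/2}$ holds and the state is admissible, then $w\mathbb 1+T[X]\succeq0$, so $\lambda_-(T[X])\le\frac32$. By Lemmas 1(ii) and 2, however, the mean of $\lambda_-(T[X])$ is at least $c\,\kappa(t)^{N/2}$. For large $N$, Lemma 1(iii) therefore gives

$$V(N,n)\le4e^{-cD}+2\exp\!\Big[-c\,n\Big(\frac{\kappa(t)}{\nu(\Psi_t)}\Big)^{N}\Big].$$

Since $\Psi_t$ is invertible, $\kappa(t)>\nu(\Psi_t)$. This proves (b).

### 3.3 Full volume: after the transient

Now assume the hypothesis of (a). Call an event *overwhelming* if it fails with probability at most $\exp(-ne^{cN})$ for large $N$, uniformly in $n$. An intersection of $e^{CN}$ such events with a common constant $c$ is again overwhelming.

Choose $\tau_0$ with $C_0e^{-\gamma\tau_0/2}\le\frac1{16}$. We first treat the times $t\ge\tau_0/N$.

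For all $t$ we have $\|\Psi_t\|_{2\to2}^2\le d\operatorname{tr}\mathcal K(\Psi_t)\le d^2$. By continuity there is $t_0\in(0,1]$ with $\|\Psi_t\|_{2\to2}\le d^{1/4}$ for $t\le t_0$. Put $\theta=1-\gamma t_0$. The parameters of $T=\Psi_t^{[N]}$ can be bounded in two ranges.

* For $\tau_0/N\le t\le t_0$, we have $\sigma^2\le e^{-\gamma\tau_0}$ and $v^2\le d^{-N/2}/n$. Hence $v(\ln D)^{3/2}\to0$ uniformly in $n$.
* For $t\ge t_0$, we have $\sigma^2\le\theta^N$ and $\nu\le\theta^N/n$. If $n\le d^{3N}$, then $\sigma\sqrt{\ln D}\le C\sqrt N\theta^{N/2}$. If $n>d^{3N}$, then $v^2\le d^N/n\le D^{-1/2}$.

In every case Lemma 1(i) gives $\mathbb E\|T[X]\|\le\frac18$ for large $N$. By Lemma 1(iii), the event $\|T[X]\|\le\frac14$ is overwhelming, with constants independent of $t$.

To cover all times at once, we use the completely bounded norm $\|T\|_{\rm cb}=\sup_k\|T\otimes\mathrm{id}_k\|_{\infty\to\infty}$. The maps $\Psi_t$ lie in a ball of some radius $B\ge1$ in a space of fixed dimension. Telescoping the tensor product gives

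$$\big\|\Psi_t^{[N]}[X]-\Psi_s^{[N]}[X]\big\|\le R^2NB^{N-1}\|\Psi_t-\Psi_s\|_{\rm cb}.$$

Thus $e^{CN}$ times $s\ge\tau_0/N$ suffice to approximate every $t\ge\tau_0/N$ to within $\frac18$. Overwhelmingly, $\Omega_{1/2}$ holds and

$$\Psi_t^{[N]}[W]=w\mathbb 1+\Psi_t^{[N]}[X]\succeq\big(\tfrac12-\tfrac38\big)\mathbb 1\qquad\text{for all }t\ge\tau_0/N.$$

Consequently $\mathcal E_t^{[N]}[W]\succ0$ at all these times.

### 3.4 Full volume: the transient

Let $t=\tau/N$ with $0<\tau\le\tau_0$. A norm bound on $X$ no longer suffices, since the spectrum of $W$ extends down to zero. We instead remove the no-jump evolution and consider

$$\Phi_t[A]=e^{-t\Gamma}\mathcal E_t[A]e^{-t\Gamma^\dagger},\qquad \Phi_t=\mathrm{id}+t\mathcal J+O(t^2).$$

It is enough to show that $\Phi_t^{[N]}[W]\succeq0$. With $\Delta_t=\Phi_t^{[N]}-\mathrm{id}$, we have on $\Omega_\eta$

$$\Phi_t^{[N]}[W]=W+w\,\Delta_t[\mathbb 1]+\Delta_t[X].\tag{9}$$

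The next two lemmas control the last and first terms. They are proved in Appendix B.

**Lemma 3.** *For fixed $\eta>0$, it holds overwhelmingly that $\|\Delta_{\tau/N}[X]\|\le\eta\tau$ for all $0<\tau\le\tau_0$.*

**Lemma 4.** *Let $P$ be a deterministic projection of rank at most $e^{-cN}D$, and let $P^\perp=\mathbb 1-P$. For fixed $0<\eta\le\frac12$, it holds overwhelmingly that*
$$W\succeq(1-\eta)^2(1-x^{-1})P-(1+\eta)^2(x-1)P^\perp\qquad\text{for all }x\ge1.\tag{10}$$

It remains to bound the middle term. By (7) and the hypothesis, $q+\lambda_{\min}(Q)>0$, and so also $q>0$. We can therefore choose $m,\delta>0$ with

$$\lambda_{\min}(Q)\ge-m+\delta,\qquad q\ge m+2\delta.$$

Let $\bar Q=N^{-1}\sum_jQ_j$, where $Q_j$ is $Q$ acting on site $j$. Let $P$ project onto the eigenvalues of $\bar Q$ below $m+\delta$. A uniformly chosen eigenvalue of $\bar Q$ is an average of $N$ independent bounded variables of mean $q$. Hoeffding's inequality gives $\operatorname{rank}P\le e^{-cN}D$.

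For small $t$ we have $\Phi_t[\mathbb 1]\succeq e^{-Ct^2}e^{tQ}$. Taking tensor powers,

$$\Phi_t^{[N]}[\mathbb 1]\succeq e^{-CNt^2}e^{\tau\bar Q}\succeq e^{\tau\bar Q}-\frac{C\tau}{N}\mathbb 1 .$$

Put $x=e^{m\tau}$ and $\delta'=\delta e^{-m\tau_0}$. On the range of $P$ the eigenvalues of $e^{\tau\bar Q}$ are at least $x^{-1}+\delta'\tau$. On its complement they are at least $x+\delta'\tau$. Hence

$$\Delta_t[\mathbb 1]\succeq(x-1)P^\perp-(1-x^{-1})P+\Big(\delta'-\frac CN\Big)\tau\,\mathbb 1.\tag{11}$$

Insert (10), (11) and Lemma 3 into (9). The terms in $P$ and $P^\perp$ cancel up to an error of at most $4\eta(x-1)\le4\eta me^{m\tau_0}\tau$. For large $N$ this leaves

$$\Phi_t^{[N]}[W]\succeq\tau\Big[\frac12\Big(\delta'-\frac CN\Big)-\eta-4\eta me^{m\tau_0}\Big]\mathbb 1 .$$

The bracket is positive if $\eta$ is fixed small enough and $N$ is large. The bound holds overwhelmingly for all $0<\tau\le\tau_0$ simultaneously. Together with Sec. 3.3, this proves (a). ∎

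## 4. Positive semigroups

**Theorem 2.** *Suppose that $\mathcal E_t$ is positive for all $t\ge0$. Then either the dynamics is unitary and $V(N,n)=1$, or the hypothesis of Theorem 1(a) holds.*

*Proof.* First, $S_t\succ0$. Indeed, by positivity a kernel vector $e$ of $S_t$ would satisfy $\langle e|\mathcal E_t[A]|e\rangle=0$ for all $A$, although $\mathcal E_t$ is onto. So $\Psi_t$ is positive and unital.

We use Kadison's inequality [17]: every positive unital map satisfies $T[A]^2\preceq T[A^2]$ for Hermitian $A$. For $s<t$ we have $\Psi_t=\Theta\circ\Psi_s$, where

$$\Theta[A]=S_t^{-1/2}\,\mathcal E_{t-s}\big[S_s^{1/2}AS_s^{1/2}\big]\,S_t^{-1/2}$$

is positive and unital. Hence $\mathcal K(\Psi_t)\preceq\Theta[\mathcal K(\Psi_s)]\preceq\kappa(s)\mathbb 1$, so $\kappa$ is non-increasing. By (7), it now suffices to prove $Q+q\mathbb 1\succ0$ for non-unitary dynamics.

Differentiating Kadison's inequality for $\Psi_t$ at $t=0$, and using (7), gives

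$$\mathcal D(A):=\tilde{\mathcal G}[A^2]-\{A,\tilde{\mathcal G}[A]\}\succeq0,\qquad \sum_\mu\mathcal D(F_\mu)=d\,(Q+q\mathbb 1).$$

Suppose that $Q+q\mathbb 1$ has a unit kernel vector $e$. The quadratic form $A\mapsto\langle e|\mathcal D(A)|e\rangle$ is then non-negative with zero trace, so it vanishes. For a rank-one projection $p$,

$$\mathcal D(p)=p^\perp\tilde{\mathcal G}[p]p^\perp-p\,\tilde{\mathcal G}[p]\,p .$$

The two blocks of this operator are non-negative. Therefore $\operatorname{tr}(p\,\tilde{\mathcal G}[p])=0$ whenever $pe\ne0$, and by continuity for all $p$.

Let $\operatorname{Sp}$ denote the trace of a superoperator. Averaging over $p$ gives $\operatorname{tr}\tilde{\mathcal G}[\mathbb 1]+\operatorname{Sp}\tilde{\mathcal G}=0$. Here $\tilde{\mathcal G}[\mathbb 1]=0$ and $\operatorname{Sp}\tilde{\mathcal G}=\operatorname{Sp}\mathcal G$, so $\det\mathcal E_t=1$ for all $t$.

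A positive trace-preserving map with determinant $\pm1$ is a unitary conjugation, possibly composed with transposition [18, Theorem 2]. Thus $\mathcal E_t=\mathcal E_{t/2}^2$ is a unitary conjugation. ∎

The result is not explained by a lack of entanglement. A typical large state has a negative partial transpose across a balanced cut [9].

## 5. A family of non-GKSL qubit semigroups

### 5.1 The phase boundary

The family of [5] is given by the Bloch equation

$$\dot{\vec r}=-\operatorname{diag}(\alpha,1,1)\,\vec r+(0,0,\beta)^T,\qquad \alpha>0,\quad|\beta|\le1.\tag{12}$$

As shown there, it is completely positive exactly when $(\alpha-1)^2+\beta^2\le1$. It is positive exactly when

$$\alpha\ge\alpha_P(\beta)=\tfrac12\big(1-\sqrt{1-\beta^2}\big).$$

Put $u=e^{-t}$ and $z=|\beta|(1-u)$. Then $S_t=\mathbb 1+\beta(1-u)\sigma_z$, and $\mathcal E_t$ multiplies $\sigma_x,\sigma_y,\sigma_z$ by $u^\alpha,u,u$. Evaluating (4) in the Pauli basis yields

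$$\kappa(t)=\frac14\Big[1+\frac{u^{2\alpha}+u^2}{1-z^2}+\frac{u^2}{(1-z)^2}\Big]=1+\frac{u^{2\alpha}-h(u)}{4(1-z^2)},\tag{13}$$

where

$$h(u)=3(1-z^2)-\frac{2u^2}{1-z}.$$

The function $h$ is concave, because $z$ is affine in $u$ and $u^2/(1-z)$ is convex. Its boundary values are $h(0)=3(1-\beta^2)$ and $h(1)=1$, so $h>0$ on $(0,1]$. Define

$$\alpha_*(\beta)=\sup_{0<u<1}\max\Big\{0,\frac{\ln h(u)}{2\ln u}\Big\}.\tag{14}$$

**Theorem 3.** *For the family (12), $V(N,n)\to1$ if $\alpha>\alpha_*(\beta)$, and $V(N,n)\to0$ if $\alpha<\alpha_*(\beta)$. The rates are those of Theorem 1.*

*Proof.* If $\alpha<\alpha_*$, then $u^{2\alpha}>h(u)$ for some $u$, and Theorem 1(b) applies.

If $\alpha>\alpha_*$, then $\kappa(t)<1$ for all $t>0$. The initial slope is $-(\alpha+2-|\beta|)/2<0$. For $|\beta|<1$ we have $\kappa(t)\to\frac14$. For $|\beta|=1$, Case iii below gives $\alpha>\frac12$, and then $\kappa(t)\to\frac12$. Thus Theorem 1(a) applies. ∎

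### 5.2 Comparison with the positivity boundary

**Case i: $\beta^2\le2/3$.** Concavity gives $h\ge1$, so $\alpha_*=0$. The limiting volume is one for every $\alpha>0$, including all non-positive semigroups in this strip.

**Case ii: $2/3<\beta^2<1$.** Here $0<\alpha_*<\alpha_P$. The first inequality follows from $h(0)<1$. For the second, apply Theorem 2 at $\alpha=\alpha_P$. It shows that $\ln h(u)/(2\ln u)<\alpha_P$ on $(0,1)$. This ratio extends continuously to $[0,1]$, with endpoint values $0$ and $|\beta|-2$, so its supremum is also below $\alpha_P$. The restricted-positive region of [5] therefore splits into two phases.

**Case iii: $|\beta|=1$.** Now $h(u)=4u-3u^2\ge u$. The ratio in (14) is at most $\frac12$ and tends to $\frac12$ as $u\to0$. Hence $\alpha_*=\alpha_P=\frac12$. Theorem 2 covers the boundary point itself.

### 5.3 An example

The example of [5] is $(\alpha,\beta)=(0.1,0.9)$. Direct substitution gives $h(0)=0.57$, $h(0.05)>0.77$ and $h(0.25)>1$. By concavity we obtain the following bounds.

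| Range of $u$ | Lower bound on $h(u)$ | Strict upper bound on $u^{2\alpha}$ |
|---|---|---|
| $(0,0.05]$ | $0.57$ | $0.55$ |
| $[0.05,0.25]$ | $0.77$ | $0.76$ |
| $[0.25,1)$ | $1$ | $1$ |

Thus $\kappa(t)<1$ for all $t>0$, and Theorem 1(a) applies as in the proof of Theorem 3.

A product of $N$ independent uniformly random qubit states is admissible with probability $V(1,1)^N$, which is about $0.867^N$ by [5]. A uniformly random state of all $N$ qubits and the ancilla is admissible with probability at least $1-\exp(-ne^{cN})$.

## Conclusions

For independently evolving sites, the single-site variance $\kappa(t)$ decides whether a non-GKSL master equation admits almost all states or almost none. The statement covers all times and all ancilla dimensions at once. In the Hilbert–Schmidt volume, the many-body depletion suggested in [8] does not occur for any positive semigroup. In the qubit family of [5] it occurs below the curve (14) and is absent above it.

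The theorems concern large $N$, so they do not give the volume for one qubit with an ancilla. They leave the critical generators undecided. In the qubit family these form the curve $\alpha=\alpha_*(\beta)$ with $2/3<\beta^2<1$. A volume statement also says nothing about null sets, such as pure states or the isotropic states of [8]. Whether a particular preparation is admissible remains a separate question.

## Appendix A. Random-matrix estimates

### Proof of Lemma 1

Let $H=D^{-1/2}\sum_\mu g_\mu F_\mu$ with independent standard real Gaussians $g_\mu$, and let $H_0$ be its traceless part. We claim that every non-negative, convex, positively homogeneous function $f$ on traceless Hermitian matrices satisfies

$$c\,\mathbb Ef(H_0)\le\mathbb Ef(X)\le C\,\mathbb Ef(H_0).\tag{A1}$$

This is the majorization comparison of [13, Proposition 3.1 and the remark after it]. We include the argument because of our cut-off.

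Let $a,b\in\mathbb R^D$ have zero sum, with $b\neq0$. The sum of the $k$ largest entries of $a$ is at most $\min\{k,D-k\}\|a\|_\infty$. The same sum for $b$ is concave in $k$, vanishes at $k=0,D$, and has maximum $\|b\|_1/2$. It is therefore at least $\min\{k,D-k\}\|b\|_1/(2D)$. Hence $a$ is majorized by $(2D\|a\|_\infty/\|b\|_1)\,b$.

For Haar-distributed $U$, the function $\varphi(a)=\mathbb E_Uf(U\operatorname{diag}(a)U^\dagger)$ is convex, homogeneous and permutation invariant. It follows that

$$\varphi(a)\|b\|_1\le2D\|a\|_\infty\,\varphi(b).$$

Take $a,b$ to be the spectra of independent samples of $X$ and $H_0$, in either order, and average. Both ensembles have bounded expected operator norm. By the Marchenko–Pastur and semicircle laws, both have expected trace norm at least $cD$. This proves (A1).

*(i)* For a centred Hermitian Gaussian $D\times D$ matrix $Y$, put $\sigma^2=\|\mathbb EY^2\|$, and let $v^2$ be the norm of the covariance matrix of its entries. The noncommutative Khintchine inequality and [14, Sec. 1.1 and Theorem 1.2] give

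$$c\sigma\le\mathbb E\|Y\|\le C\min\{\sigma\sqrt{\ln D},\ \sigma+v(\ln D)^{3/2}\}.\tag{A2}$$

For $Y=T[H]$ these parameters are $\sigma(T)$ and $v(T)$. Jensen's inequality gives $\mathbb E\|T[H_0]\|\le\mathbb E\|T[H]\|$. Now apply (A1) to $f=\|T[\cdot]\|$.

*(ii)* The law of $H_0$ is symmetric, so $\mathbb E\lambda_-(T[H_0])\ge\frac12\mathbb E\|T[H_0]\|$. For unital $T$ we have $\mathbb E\,T[H_0]^2=\mathcal K(T)-D^{-2}\mathbb 1$. Apply the lower bound in (A2), and then (A1) with $f=\lambda_-(T[\cdot])$.

*(iii)* The map $Z\mapsto\hat Z$ is the nearest-point projection onto the convex set $\{\|Z\|\le R\}$. It is therefore $1$-Lipschitz in $\|\cdot\|_2$, and $Z\mapsto X$ is $2R$-Lipschitz. As functions of $X$, both quantities in (iii) have Lipschitz constant at most $L$, where

$$L^2=\max_{\|y\|=1}\sum_\mu\langle y|T[F_\mu]|y\rangle^2\le D\min\{\nu,v^2\}.$$

The bound by $\nu$ follows by evaluating its defining operator on $y\otimes y$. The bound by $v^2$ follows from $\|\cdot\|\le\|\cdot\|_2$. The real coordinates of $Z$ have variance $1/(2D)$, so Gaussian concentration gives (iii). ∎

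### Proof of Lemma 2

The three identities follow by using a product basis. For the ancilla, $\mathcal K(\mathrm{id}_n)=\mathbb 1$, and $\nu(\mathrm{id}_n)=1/n$ because $\sum_\mu F_\mu\otimes F_\mu$ is the swap operator.

Put $A_\mu=T[F_\mu]$. Let $\xi$ be a unit eigenvector of $\sum_\mu A_\mu\otimes A_\mu$ with eigenvalue $\epsilon d\nu$, where $\epsilon=\pm1$. Then

$$0\le\sum_\mu\|(A_\mu\otimes\mathbb 1-\epsilon\,\mathbb 1\otimes A_\mu)\xi\|^2\le2d(\sigma^2-\nu).$$

Suppose that $\nu=\sigma^2$ and $T$ is invertible. The $A_\mu$ span all matrices, so $\xi$, regarded as a matrix $\Xi$, satisfies $A\Xi=\epsilon\,\Xi A^T$ for all $A$. Taking $A=\mathbb 1$ gives $\epsilon=1$. Then $AB\Xi=\Xi A^TB^T=BA\Xi$ for all $A,B$. Commutators have no common kernel vector for $d\ge2$, so $\Xi=0$, a contradiction. ∎

## Appendix B. Estimates for the transient

### Proof of Lemma 3

Constants may depend on $\tau_0$. By (6), both $\mathcal K(\Phi_t)$ and $M_t=d^{-1}\sum_\mu F_\mu\Phi_t[F_\mu]$ equal $\mathbb 1+O(t^2)$. Expanding the square in a product basis gives

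$$\mathcal K(\Delta_t)=\Big(\mathcal K(\Phi_t)^{\otimes N}-M_t^{\otimes N}-(M_t^\dagger)^{\otimes N}+\mathbb 1\Big)\otimes\mathbb 1_n .$$

Hence $\sigma(\Delta_t)^2\le CNt^2=C\tau^2/N$. Also $\|\Delta_t\|_{2\to2}\le(1+Ct)^N-1\le C\tau$.

The map $\Delta_{\tau/N}/\tau$ thus has $\sigma\le C/\sqrt N$ and $v\le C/\sqrt D$. By Lemma 1, for large $N$ and each fixed $\tau$,

$$\mathbb P\big(\|\Delta_{\tau/N}[X]\|>\eta\tau/2\big)\le2e^{-c\eta^2D}.$$

Finally,

$$\frac{\Delta_{\tau/N}}{\tau}=\frac1N\int_0^1\partial_s\Phi_s^{[N]}\Big|_{s=\zeta\tau/N}\,d\zeta .$$

For $s\le\tau_0/N$ the product rule gives $\|\partial_s^2\Phi_s^{[N]}\|_{\rm cb}\le CN^2$. So the left side is $C$-Lipschitz in $\tau$ in the completely bounded norm. Since $\|X\|\le R^2$, a grid of $O(1/\eta)$ values of $\tau$ suffices to cover all of $(0,\tau_0]$. ∎

### Proof of Lemma 4

If $P=0$ there is nothing to prove. Otherwise, the matrices $Z_1=PZ$ and $Z_2=P^\perp Z$ are independent. Let $\Pi$ project onto the range of $Z_1^\dagger$. Its rank is $r=\operatorname{rank}P\le e^{-cN}D$.

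Apply (8) to $Z_1$, and then to $Z_2\Pi$ conditionally on $Z_1$. For large $N$, outside an event of probability $4e^{-c\eta^2D}$,

$$\|Z_1^\dagger y\|\ge(1-\eta)\|Py\|\ \text{ for all }y,\qquad \|Z_2\Pi\|\le1+\eta.$$

Put $a=(1-\eta)\|Py\|$ and $b=(1+\eta)\|P^\perp y\|$. Then

$$\langle y|W|y\rangle\ge\|\Pi Z^\dagger y\|^2\ge\max\{a-b,0\}^2\ge(1-x^{-1})a^2-(x-1)b^2 .$$

To check the last step, suppose first that $a\ge b$. The difference of the two sides is then $(a/\sqrt x-\sqrt x\,b)^2$. If $a\le b$, the right side is non-positive because $x\ge1$. This proves (10). ∎
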